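\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\pp}{\,|\,}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\out}[1]{\overline{#1}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\simg}{\sim_{\mathrm g}}
\newcommand{\wg}{\approx_{\mathrm g}}
\newcommand{\RR}{\mathrel{\mathcal R}}
\newcommand{\pirep}{\pi_{!}}
\newcommand{\pinu}{\pi_{\nu}}
\newcommand{\joint}[2]{\xrightarrow{#1\,\&\,#2}}
\newcommand{\cl}{\mathrm{cl}_{z,\beta}}
\newcommand{\er}{\mathcal E}
\newcommand{\ain}{\mathsf{in}}
\newcommand{\aout}{\mathsf{out}}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\;\text{\scriptsize #3}}

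\begin{document}

\title[Additive Norms and Congruence Results for the $\pi$-calculus]
{Additive Norms and a Classification of\\ Congruence Results for the $\pi$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bisimulation, $\pi$-calculus, congruence, replication, separate choice}

\begin{abstract}
We show that strong bisimilarity is a congruence in the restriction-free
$\pi$-calculus with arbitrary replication, recursion and separate choice (and
without matching). This answers a question of Hirschkoff and Pous. The proof
characterises bisimilarity by a family of additive norms. We then classify the
fragments determined by restriction, replication and choice. Strong
bisimilarity is a congruence exactly when the fragment excludes mixed choice
and does not contain both restriction and replication. Weak bisimilarity is a
congruence exactly when it contains none of the three operators.
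\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the congruence properties of bisimilarity in the
$\pi$-calculus without matching. We first characterise strong bisimilarity on
restriction-free processes by numerical invariants. We then use this
characterisation to determine which combinations of operators make
bisimilarity a congruence.

\medskip

The only problematic operator is the input prefix. Receiving a name may
identify two channels and so enable a new synchronisation. Congruence
therefore requires bisimilarity to be \emph{closed under substitution}. This
fails in presence of mixed choice: $a\pp\out b$ and $a.\out b+\out b.a$ are
bisimilar, but only the former can synchronise once $b$ is replaced by $a$.
It also fails without choice, if restriction and replication are both
available~\cite{BS98,SW01}. Closure can be recovered by constraining the
prefixes, as in the asynchronous $\pi$-calculus~\cite{BS98,SW01} or in the
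calculus of immediately available inputs~\cite{Prebet}.

For unconstrained prefixes we know of two positive results, both due to
Hirschkoff and Pous and both for sum-free calculi. In~\cite{HP08} they prove
that strong bisimilarity is a congruence on finite processes with restriction.
They ask about infinite restriction-free calculi, a question that they leave
open even for CCS, and about weak bisimilarity on finite processes.
In~\cite{HP10} (see also~\cite{HPnote}) they obtain congruence without
restriction when replication occurs only at top level, and leave the case of
unrestricted replication open. Both proofs rest on a syntactic description of
bisimilarity.

\medskip

Our main result (Theorem~\ref{thm:closure:rep}) removes all conditions on
replication. It also covers recursive definitions, the $\tau$ prefix, and
\emph{separate choice}~\cite{Pal03}, where a sum may not offer both an input and an
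output. We extend the theorem of~\cite{HP08} to separate choice and the $\tau$
prefix as well (Theorem~\ref{thm:closure:nu}). These two results are the best
possible among the fragments we consider. The table shows where strong
bisimilarity is a congruence (Theorem~\ref{thm:strong}); the entries in bold
are new.
\begin{center}
\medskip
\begin{tabular}{l|cccc}
 & neither & restriction & replication & both\\ \hline
sum-free & yes & yes & \textbf{yes} & no\\
separate choice & \textbf{yes} & \textbf{yes} & \textbf{yes} & no\\
mixed choice & no & no & no & no
\end{tabular}
\medskip
\end{center}

The starting point is an elementary identity. Suppose that a restriction-free
process $P$ can do an input leading to $P_1$ and an output leading to $P_2$,
and that their synchronisation leads to $P'$. Then
\[
  P\pp P'\;\equiv\;P_1\pp P_2\enspace.
\]
If $P$ could be cancelled, the outcome of a synchronisation would be determined
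by the visible transitions, which behave well under substitution. Replication
destroys cancellation, since $a\pp{!a}\sim{!a}$. We show, however, that
bisimilarity is characterised by a family of \emph{norms}, which are additive
maps from processes to $\mathbb N\cup\{\infty\}$. A norm that is finite at $P$ can
be cancelled. A norm that is infinite at $P$ is infinite at all derivatives of
$P$, so nothing needs to be cancelled. Our norms adapt the
distance-to-disabling functions that Jan\v{c}ar introduced for Basic Parallel
Processes~\cite{Jancar03}. No axiomatisation or normal form is needed.

\medskip

For weak bisimilarity the outcome is different. It is a congruence only in the
top left cell of the table (Theorem~\ref{thm:weak}). We give one counterexample
with restriction alone, one with replication alone, and one with separate
choice alone. The first shows that the theorem of~\cite{HP08} has no weak
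analogue. The second uses only top-level replicated prefixes.

\subsection*{Paper outline.}
Section~\ref{sec:defs} defines the calculus and its fragments.
Section~\ref{sec:norms} characterises bisimilarity by norms, and
Sect.~\ref{sec:closure} proves the two substitution closure theorems. The
classifications for strong and weak bisimilarity are completed in
Sects.~\ref{sec:strong} and~\ref{sec:weak}. Section~\ref{sec:concl} discusses
what remains open.

\section{Processes, Fragments and Bisimilarities}\label{sec:defs}

Lower-case letters $a,b,c,\dots$ range over an infinite set of names. Prefixes,
sums and processes are given by
\[
 \phi::= a(x)\;\mid\;\out ab\;\mid\;\tau\enspace,\qquad
 S::=\textstyle\sum_{i\in I}\phi_i.P_i\enspace,\qquad
 P::= S\;\mid\;P\pp Q\;\mid\;(\nu p)P\;\mid\;{!P}\;\mid\;A\langle\tilde a\rangle\enspace.
\]
Sums are finite and unordered, and $\nil$ is the empty sum. Each constant $A$ has
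a fixed definition $A(\tilde x)=B$ with $\fn(B)\subseteq\tilde x$. Processes are
identified up to $\alpha$-conversion. Substitutions $\sigma$ map names to names
and avoid capture; $[a/b]$ replaces $b$ by $a$. \emph{Unfolding} is defined by
${!P}\rhd P\pp{!P}$ and $A\langle\tilde a\rangle\rhd B[\tilde a/\tilde x]$.

Structural congruence $\equiv$ is generated by the commutative monoid laws for
parallel composition, by $P\equiv B$ whenever $P\rhd B$, and by the laws
$(\nu p)\nil\equiv\nil$, $(\nu p)(\nu q)P\equiv(\nu q)(\nu p)P$ and
$P\pp(\nu p)Q\equiv(\nu p)(P\pp Q)$ for $p\notin\fn(P)$.

In examples we write $a.P$ for $a(x).P$ with $x\notin\fn(P)$, and $\out a.P$ for
$\out aw.P$, where $w$ is a fixed name that has no other use. We omit trailing
$\nil$s, and $P^n$ is the parallel composition of $n$ copies of $P$.

\begin{defi}[Fragments]
A sum is \emph{separate} if it does not have both an input summand and an
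output summand. A \emph{fragment} is specified by three independent parameters:
\begin{enumerate}[(i)]
\item whether restriction is allowed;
\item whether replication is allowed, in which case we also allow constants
  whose bodies belong to the fragment;
\item whether sums have at most one summand (\emph{sum-free}), are separate
  (\emph{separate choice}), or are arbitrary (\emph{mixed choice}).
\end{enumerate}
We write $\pirep$ for the fragment with replication and separate choice but no
restriction, and $\pinu$ for the fragment with restriction and separate choice
but no replication.
\end{defi}

None of our counterexamples uses constants, so the classifications are the same
if constants are left out.

\begin{defi}[Operational semantics]
Labels are $\mu::= ab\mid\out ab\mid\out a(p)\mid\tau$, the name $p$ being bound
in $\out a(p)$. Labels other than $\tau$ are \emph{visible}; they have a subject $a$
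and an object $b$ or $p$. Early transitions are given by the following rules
and their symmetric versions.
\begin{gather*}
 a(x).P+S\xr{ab}P[b/x]\qquad \out ab.P+S\xr{\out ab}P\qquad \tau.P+S\xr{\tau}P
 \\[1ex]
 \rul{P\xr\mu P'\quad\bn(\mu)\cap\fn(Q)=\emptyset}{P\pp Q\xr\mu P'\pp Q}{Par}\qquad
 \rul{P\rhd B\quad B\xr\mu P'}{P\xr\mu P'}{Unf}
 \\[1ex]
 \rul{P\xr{ab}P'\quad Q\xr{\out ab}Q'}{P\pp Q\xr\tau P'\pp Q'}{Com}\qquad
 \rul{P\xr{ap}P'\quad Q\xr{\out a(p)}Q'\quad p\notin\fn(P)}{P\pp Q\xr\tau(\nu p)(P'\pp Q')}{Close}
 \\[1ex]
 \rul{P\xr\mu P'\quad p\text{ not in }\mu}{(\nu p)P\xr\mu(\nu p)P'}{Res}\qquad
 \rul{P\xr{\out ap}P'\quad a\neq p}{(\nu p)P\xr{\out a(p)}P'}{Open}
\end{gather*}
A transition is \emph{elementary} if it can be derived without Com and Close. In
particular, visible transitions are elementary. We write $\Rightarrow$ for the
reflexive transitive closure of $\xr\tau$, and call $P'$ a \emph{reduct} of $P$ if
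$P\Rightarrow P'$.
\end{defi}

Every fragment is closed under transitions and substitutions.

\begin{defi}[Bisimilarities]
A symmetric relation $\RR$ is an \emph{early bisimulation} if $P\RR Q$ and
$P\xr\mu P'$, with $\bn(\mu)$ not free in $P$ or $Q$, imply $Q\xr\mu Q'$ and $P'\RR Q'$
for some $Q'$. It is a \emph{ground bisimulation} if this holds with input labels
$az$ limited to $z\notin\fn(P)\cup\fn(Q)$. The largest such relations are $\sim$ and
$\simg$. Their weak versions $\approx$ and $\wg$ are obtained by allowing the answer
$Q\Rightarrow\xr\mu\Rightarrow Q'$ if $\mu$ is visible, and $Q\Rightarrow Q'$ if $\mu=\tau$.
\end{defi}

We use the following standard facts, for which we refer to~\cite{SW01}. The
four relations are equivalences, with
$\mathord\equiv\subseteq\mathord\sim\subseteq\mathord\simg\subseteq\mathord\wg$ and
$\mathord\sim\subseteq\mathord\approx\subseteq\mathord\wg$. The relation $\sim$ is
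preserved by parallel composition, and $\simg$ is preserved by restriction. The
relation ``$P\sigma\sim Q\sigma$ for all $\sigma$'' is a congruence. Finally, open
bisimilarity~\cite{San96} is included in late bisimilarity, which is included in
$\sim$.

\begin{lem}\label{lem:congr}
If $\simg$ is closed under substitution in a fragment, then ground, early, late
and open bisimilarity coincide in that fragment and are congruences.
\end{lem}
\begin{proof}
A ground bisimulation that is closed under substitution is an open
bisimulation, so the four relations coincide. In particular $P\sim Q$ implies
$P\sigma\sim Q\sigma$ for all $\sigma$.
\end{proof}

\section{Characterisation of Bisimilarity in Absence of Restriction}\label{sec:norms}

All processes in this section belong to $\pirep$. There are no bound outputs, so
the side condition of Par is void. The elementary transitions of $L\pp R$ are
thus exactly those obtained by Par from an elementary transition of $L$ or of $R$.

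\subsection{Elementary Transitions}

The first part of the next lemma is the only place in this section where we
use that sums are separate.

\begin{lem}[Synchronisations]\label{lem:sync}\leavevmode
\begin{enumerate}[\em(1)]
\item If $P\xr{ab}P_1$ and $P\xr{\out ab}P_2$, then $P\xr\tau P'$ for some $P'$ such that
  $P\pp P'\equiv P_1\pp P_2$.
\item If $P\xr\tau P'$ is not elementary, then there are $a,b,P_1,P_2$ such that
  $P\xr{ab}P_1\xr{\out ab}P'$, $P\xr{\out ab}P_2$ and $P\pp P'\equiv P_1\pp P_2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use induction on the derivation of $P\xr{ab}P_1$. The process $P$ is not a
sum, because sums are separate. If $P\rhd B$, both transitions come from $B$, and
we conclude by induction and $P\equiv B$. Let $P=L\pp R$. If both transitions come
from the same side, say $L$, induction gives $L\xr\tau L'$, and we take $P'=L'\pp R$.
Otherwise we have, say, $P_1=L_1\pp R$ and $P_2=L\pp R_2$, and Com gives $P'=L_1\pp R_2$.
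In both cases the equation follows from the monoid laws.

(2) The derivation consists of an instance of Com followed by instances of Par
and Unf. The statement holds for the conclusion of Com, with $P_1$ and $P_2$ as in
the last case above, and it is preserved by Par and Unf.
\end{proof}

\begin{defi}[Elementary bisimulation]
A symmetric relation $\RR$ is an \emph{elementary bisimulation} if, whenever
$P\RR Q$ and $P\xr\mu P'$ is elementary, there is a transition $Q\xr\mu Q'$, not
necessarily elementary, with $P'\RR Q'$. We write $\simeq$ for the largest
elementary bisimulation.
\end{defi}

Clearly $\simeq$ contains $\sim$, and hence $\equiv$. We shall prove that it equals $\sim$.

\subsection{Faces and Norms}

\begin{defi}[Face, norm]
A set $G$ of processes is a \emph{face} if
\begin{enumerate}[(i)]
\item $P\in G$ and $P\simeq Q$ imply $Q\in G$;
\item $P\pp Q\in G$ if and only if $P\in G$ and $Q\in G$.
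\end{enumerate}
The \emph{cost} of a sequence of transitions is obtained by counting $1$ for each
visible label and $2$ for each $\tau$. For a face $G$, let
$d_G(P)\in\mathbb N\cup\{\infty\}$ be the least cost of a sequence leading from $P$ to an
element of $G$, or $\infty$ if there is none. The functions $d_G$ are called
\emph{norms}. We write $P\asymp Q$ if $d(P)=d(Q)$ for every norm $d$.
\end{defi}

The set of all processes is a face, and so is any intersection of faces. The
costs are chosen so that a synchronisation costs as much as its two halves.

\begin{lem}\label{lem:norms}
Let $G$ be a face and $d=d_G$.
\begin{enumerate}[\em(1)]
\item $d(P)=0$ if and only if $P\in G$.
\item If $d(P)=\infty$ and $P\xr\mu P'$, then $d(P')=\infty$.
\item $d(P\pp Q)=d(P)+d(Q)$.
\item $P\simeq Q$ implies $d(P)=d(Q)$.
\item $\{P: d(P)<\infty\}$ is a face.
\end{enumerate}
\end{lem}
\begin{proof}
Points (1) and (2) are immediate. By Lemma~\ref{lem:sync}(2), any sequence of
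transitions can be replaced by a sequence of elementary ones with the same
cost and the same endpoints. So $d$ can be computed on elementary sequences.

The elementary sequences from $P\pp Q$ are the interleavings of an elementary
sequence from $P$ with one from $Q$. Such an interleaving ends in $G$ if and only if
both sequences do. This gives (3).

If $P\simeq Q$, an elementary sequence from $P$ to $P'\in G$ is answered by a sequence
with the same labels from $Q$ to some $Q'\simeq P'$, and $Q'\in G$. Hence $d(Q)\le d(P)$,
and (4) follows by symmetry. Point (5) follows from (3) and (4).
\end{proof}

\begin{prop}\label{prop:main}
The relation $\asymp$ is an early bisimulation.
\end{prop}
\begin{proof}
Fix $P\asymp Q$. Let $F$ be the least face containing $Q$, and let $D$ be the set of
norms that are finite at $Q$. By Lemma~\ref{lem:norms}(1) we have $P\in F$. By
Lemma~\ref{lem:norms}(5), every $d\in D$ is finite on the whole of $F$. We can
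therefore define the \emph{type} of a transition $M\xr\mu M'$ with $M\in F$ as the
pair $(\mu,\delta)$, where
\[
  \delta: D\to\mathbb Z\cup\{\infty\}\enspace,\qquad \delta(d)=d(M')-d(M)\enspace.
\]
We claim that \emph{if some process in $F$ has a transition of type $\theta$, then so
does $Q$}.

\smallskip
\noindent\textsl{First case:} every transition of type $\theta$ with source in $F$ is
elementary. This covers all types with a visible label. We show that
\[
  G=\{M\in F: M\text{ has no transition of type }\theta\}
\]
is a face.

For condition (i), let $M\in G$ and $M\simeq N$. Then $N\in F$. A transition
$N\xr\mu N'$ of type $\theta$ would be elementary, and would thus be answered by
$M\xr\mu M'$ with $M'\simeq N'$. By Lemma~\ref{lem:norms}(4) the answer would have
type $\theta$, which is impossible. So $N\in G$.

For condition (ii), note that $L\pp R\in F$ if and only if $L,R\in F$. For such $L$
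and $R$, the transitions $L\xr\mu L'$ and $L\pp R\xr\mu L'\pp R$ have the same type by
Lemma~\ref{lem:norms}(3), and likewise for the transitions of $R$. Every
transition of type $\theta$ of $L\pp R$ is elementary, and so arises in this way.
Hence $L\pp R$ has such a transition if and only if $L$ or $R$ has one.

Now $G$ is a face and, by the hypothesis of the claim, a proper subset of $F$. By
minimality of $F$ we get $Q\notin G$, so $Q$ has a transition of type $\theta$.

\smallskip
\noindent\textsl{Second case:} some $M\in F$ has a transition $M\xr\tau M'$ of type
$\theta=(\tau,\delta)$ that is not elementary. Lemma~\ref{lem:sync}(2) gives transitions
$M\xr{ab}M_1$ and $M\xr{\out ab}M_2$ with $M\pp M'\equiv M_1\pp M_2$. Let $(ab,\delta_1)$ and
$(\out ab,\delta_2)$ be their types. For $d\in D$ we have $d(M)+d(M')=d(M_1)+d(M_2)$.
Subtracting the finite number $2d(M)$ yields $\delta=\delta_1+\delta_2$.

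By the first case, $Q$ has transitions $Q\xr{ab}Q_1$ and $Q\xr{\out ab}Q_2$ of these
two types. By Lemma~\ref{lem:sync}(1), $Q\xr\tau Q'$ with $Q\pp Q'\equiv Q_1\pp Q_2$. The
same computation shows that this transition has type $(\tau,\delta_1+\delta_2)=\theta$. The
claim is proved.

\smallskip
Consider now $P\xr\mu P'$, of type $(\mu,\delta)$. The claim provides $Q\xr\mu Q'$ of the
same type. For $d\in D$ we have $d(P')=d(P)+\delta(d)=d(Q)+\delta(d)=d(Q')$. For a norm
$d\notin D$ we have $d(P)=d(Q)=\infty$, and so $d(P')=d(Q')=\infty$ by
Lemma~\ref{lem:norms}(2). Thus $P'\asymp Q'$.
\end{proof}

\begin{thm}[Characterisation]\label{thm:charac}
In $\pirep$, the relations $\sim$, $\simeq$ and $\asymp$ coincide.
\end{thm}
\begin{proof}
We have $\mathord\sim\subseteq\mathord\simeq\subseteq\mathord\asymp\subseteq\mathord\sim$ by
definition, Lemma~\ref{lem:norms}(4) and Prop.~\ref{prop:main}, respectively.
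\end{proof}

\begin{remark}[On norms and Basic Parallel Processes]
The idea of sorting transitions by their effect on additive functions, and of
measuring the distance to a state where one sort is disabled, is due to
Jan\v{c}ar~\cite{Jancar03}. He uses it to decide bisimilarity in polynomial
space on Basic Parallel Processes, which have finitely many rules and no
synchronisation. Name-passing gives rise to infinitely many rules, so we take
all faces at once and do not construct the functions by successive
refinements. Synchronisations are handled by the cost of $\tau$ and by the
minimality of $F$.

That synchronisations need not be tested was shown in~\cite{HPnote} for
sum-free CCS with top-level replicated prefixes and no $\tau$ prefix, as a
consequence of a rewriting system for bisimilarity. With $\tau$ prefixes, an
elementary challenge may have to be answered by a synchronisation, as in
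${!a}\pp{!\out a}\pp\tau\sim{!a}\pp{!\out a}$. This is why the definition of $\simeq$ puts no
condition on answers.
\end{remark}

\section{On Substitution Closure of Ground Bisimilarity}\label{sec:closure}

Elementary transitions commute with substitutions in the following sense.

\begin{lem}\label{lem:subst}
Let $P\simg Q$, and let $P\sigma\xr\mu M$ be elementary, with $\bn(\mu)$ not free in
$P\sigma$ or $Q\sigma$. Then there are transitions $P\xr{\mu_0}P'$ and $Q\xr{\mu_0}Q'$ and a
substitution $\sigma'$ such that $P'\simg Q'$, $M=P'\sigma'$ and $Q\sigma\xr\mu Q'\sigma'$.
\end{lem}
\begin{proof}
If $\mu$ is $\tau$ or a free output, let $\sigma'=\sigma$. Otherwise pick a name $z$ that is
not free in $P$ or $Q$, and let $\sigma'$ send $z$ to the object of $\mu$ and agree with
$\sigma$ elsewhere. An induction on the derivation gives $P\xr{\mu_0}P'$ with
$\mu_0\sigma'=\mu$ and $P'\sigma'=M$, where $\mu_0$ has object $z$ in the latter case. This
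is a legal challenge for $\simg$, so $Q\xr{\mu_0}Q'$ with $P'\simg Q'$. Substitutions
preserve transitions, and hence $Q\sigma=Q\sigma'\xr\mu Q'\sigma'$. (For a bound output,
this last step uses that the bound name of $\mu$ is not free in $Q\sigma$.)
\end{proof}

\subsection{The Restriction-free Calculus}

\begin{thm}[Closure under substitution in $\pirep$]\label{thm:closure:rep}
In $\pirep$, $P\simg Q$ implies $P\sigma\sim Q\sigma$, and hence $P\sigma\simg Q\sigma$, for
every substitution $\sigma$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:subst}, the set of all pairs $(P\sigma,Q\sigma)$ with $P\simg Q$ is an
elementary bisimulation. By Theorem~\ref{thm:charac} it is included in $\sim$.
\end{proof}

\begin{remark}[CCS]
The proofs above remain valid when the objects are dropped from prefixes and
labels. Strong bisimilarity is thus closed under substitution in
restriction-free CCS with separate choice, replication and recursion. This
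includes microCCS with replication, the case raised in the conclusion
of~\cite{HP08}.
\end{remark}

\subsection{The Finite Calculus with Separate Choice}

We now work in $\pinu$. Components may share private names, and
Lemma~\ref{lem:sync} is no longer available. We follow the method of~\cite{HP08},
from which we take the erasing function, the notion of contribution and the
two challenges of Lemma~\ref{lem:joint}. There, the invariance of the
contribution is derived from an axiomatisation of the sum-free calculus. To
accommodate sums, we define the contribution on prime factors instead.

Every process of $\pinu$ is structurally congruent to a term
$(\nu\tilde p)(S_1\pp\cdots\pp S_n)$, where the $S_i$ are sums and $\tilde p$ avoids any given
finite set of names. Up to $\equiv$, a transition of this term fires either one
summand, or two matching summands of two different sums.

\begin{defi}[Joint transition]
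Let $\beta$ be $\out bc$ or $\out b(c)$, and let $z\notin\fn(P)\cup\{a,b,c\}$. We write
$P\joint{az}{\beta}P'$ if
\[
 P\equiv(\nu\tilde p)\big((a(z).P_1+S_1)\pp(\out bc.P_2+S_2)\pp P_3\big)
 \qquad\text{with } a,b,z\notin\tilde p\enspace,
\]
where $c\in\tilde p$ exactly when $\beta$ is bound, and
$P'\equiv(\nu\,\tilde p\setminus c)(P_1\pp P_2\pp P_3)$. We let $\cl(P')$ be $P'[c/z]$ if $\beta$ is
free, and $(\nu c)(P'[c/z])$ if $\beta$ is bound.
\end{defi}

\begin{lem}\label{lem:shape}\leavevmode
\begin{enumerate}[\em(1)]
\item If $P\joint{az}\beta P'$, then $P\xr{az}\xr\beta\equiv P'$ and $P\xr\beta\xr{az}\equiv P'$. If
  moreover $\sigma(a)=\sigma(b)$, where $b$ is the subject of $\beta$, then
  $P\sigma\xr\tau\equiv\cl(P')\sigma$.
\item If $P\sigma\xr\tau M$, then either $P\xr\tau P'$ with $M\equiv P'\sigma$, or
  $P\joint{az}\beta P'$ with $\sigma(a)=\sigma(b)$ and $M\equiv\cl(P')\sigma$. The names $z$ and
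  $\bn(\beta)$ can be chosen outside any given finite set.
\end{enumerate}
\end{lem}
\begin{proof}
Point (1) is read off the definition. For (2), write
$P\equiv(\nu\tilde p)(S_1\pp\cdots\pp S_n)$ with $\tilde p$ fresh for $\sigma$. If the transition
fires a $\tau$ summand, or two summands that already have the same subject in $P$,
we get the first alternative. Otherwise it fires two summands whose subjects
are distinct names identified by $\sigma$. These names are not in $\tilde p$, and we get
the second alternative.
\end{proof}

Consider the finite terms $X$ built from $\nil$, prefixing by two actions $\ain$ and
$\aout$, sum, and interleaving $\parallel$, without synchronisation. We also write $\sim$
for strong bisimilarity on these terms. A term is \emph{prime} if it is not
bisimilar to $\nil$ and not bisimilar to the interleaving of two terms that are
both not bisimilar to $\nil$. Milner and Moller~\cite{MM93} proved that every term is
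bisimilar to an interleaving of primes, which are unique up to order and $\sim$.

Let $\ell(X)$ be the length of a longest trace of $X$. The \emph{contribution} $s(X)$ is
the sum of the lengths $\ell(Y)$ over the prime factors $Y$ of $X$ that have an
$\ain$-transition, counted with multiplicity. Both $\ell$ and $s$ are invariant under
$\sim$ and additive over $\parallel$, and $s\le\ell$. Every prime has a transition, so
\begin{equation}\label{eq:contrib}
 s(X)=\ell(X)\text{ if $X$ has no $\aout$-transition,}\qquad
 s(X)=0\text{ if $X$ has no $\ain$-transition.}
\end{equation}

\begin{defi}[Erasing]
Fix names $a$ and $b$, and keep all bound names distinct from them. The term
$\er(P)$ is defined by $\er(P\pp Q)=\er(P)\parallel\er(Q)$ and $\er((\nu p)P)=\er(P)$. In a
sum, a summand $a(x).P$ becomes $\ain.\er(P)$, a summand $\out bc.P$ becomes
$\aout.\er(P)$ for any $c$, and all other summands are deleted.
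\end{defi}

\begin{lem}\label{lem:erase}
$P\simg Q$ implies $\er(P)\sim\er(Q)$.
\end{lem}
\begin{proof}
Let $z$ be fresh for $P,Q,a,b$. Replacing a name other than $a,b$ by $z$ does not
affect $\er$. By induction on $P$, the $\ain$-derivatives of $\er(P)$ are therefore the
terms $\er(P')$ with $P\xr{az}P'$, and its $\aout$-derivatives are the terms $\er(P')$
with $P\xr{\out bc}P'$ for some $c$ or $P\xr{\out b(z)}P'$. The same holds for $Q$. Thus
$\{(\er(P),\er(Q)):P\simg Q\}$ is a bisimulation.
\end{proof}

\begin{lem}\label{lem:joint}
Let $P\simg Q$ and $P\joint{az}\beta P'$, with $z$ and $\bn(\beta)$ not free in $Q$. Then
$Q\joint{az}\beta Q'$ for some $Q'\simg P'$.
\end{lem}
\begin{proof}
Let $b$ be the subject of $\beta$, and write $Q\equiv(\nu\tilde q)(T_1\pp\cdots\pp T_n)$, where
the $T_k$ are sums and $\tilde q$ is fresh. By Lemma~\ref{lem:shape}(1), $P$ can perform
$az$ and $\beta$ in either order. The answers of $Q$ are
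\[
  Q\xr{az}\xr\beta Q'\enspace,\qquad Q\xr\beta\xr{az}Q''\enspace,
  \qquad\text{with } Q'\simg P'\simg Q''\enspace.
\]
If one of these sequences fires summands of two different sums $T_k$, it yields
the required joint transition, after renaming the extruded name of $\tilde q$ if
$\beta$ is bound.

Suppose not. Then in each sequence the second prefix lies in the continuation
of the first. Let $T_i$ and $T_j$ be the sums fired at the start of the first and of
the second sequence. The sum $T_i$ has an input summand and $T_j$ has an output
summand. Since sums are separate, $i\neq j$, the term $\er(T_i)$ has no
$\aout$-transition, and $\er(T_j)$ has no $\ain$-transition. Let $Z$ be the interleaving of
the remaining $\er(T_k)$. Lemma~\ref{lem:erase} gives
\[
  X\parallel\er(T_j)\parallel Z\;\sim\;\er(Q')\;\sim\;\er(Q'')\;\sim\;\er(T_i)\parallel Y\parallel Z
\]
for some $X,Y$ with $\er(T_i)\xr\ain\xr\aout X$ and $\er(T_j)\xr\aout\xr\ain Y$. Applying $s$ and
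using~\eqref{eq:contrib}, we get $s(X)=\ell(\er(T_i))+s(Y)$. This contradicts
$s(X)\le\ell(X)\le\ell(\er(T_i))-2$.
\end{proof}

\begin{thm}[Closure under substitution in $\pinu$]\label{thm:closure:nu}
In $\pinu$, $P\simg Q$ implies $P\sigma\simg Q\sigma$ for every substitution $\sigma$.
\end{thm}
\begin{proof}
We use induction on the total number of prefixes in $P$ and $Q$. Transitions
decrease this number, while substitutions and $\equiv$ preserve it. By symmetry, it
suffices to answer each ground challenge $P\sigma\xr\mu M$ by a transition
$Q\sigma\xr\mu N$ with $M\simg N$.

If $\mu$ is visible, this follows from Lemma~\ref{lem:subst} and the induction
hypothesis for $P'$ and $Q'$. If $\mu=\tau$, we apply Lemma~\ref{lem:shape}(2). In its first
alternative, $Q\xr\tau Q'$ with $P'\simg Q'$, and we take $N=Q'\sigma$, again by induction.

In the second alternative, Lemma~\ref{lem:joint} gives $Q\joint{az}\beta Q'$ with
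$P'\simg Q'$. By Lemma~\ref{lem:shape}(1), $Q\sigma\xr\tau N$ with $N\equiv\cl(Q')\sigma$. By
induction $P'[c/z]\simg Q'[c/z]$. As $\simg$ is preserved by restriction,
$\cl(P')\simg\cl(Q')$. A second use of the induction hypothesis gives
$\cl(P')\sigma\simg\cl(Q')\sigma$, and so $M\simg N$.
\end{proof}

\section{A Classification for Strong Bisimilarity}\label{sec:strong}

In all counterexamples, distinct letters denote distinct names. We use the
substitution $\sigma=[a/b]$ and the context
\[
  C\;=\;\out fa\pp f(b).[\,\cdot\,]\enspace,
\]
where $f$ is fresh. This context belongs to every fragment. The only
$\tau$-transition of $C[P]$ leads to $\nil\pp P\sigma$. So if $P\sim Q$ and $P\sigma\not\simg Q\sigma$,
then neither $\sim$ nor $\simg$ is a congruence.

The next example is a variant of one in~\cite{SW01}. It shows that a single
restriction suffices, even when restriction and replication are not nested.

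\begin{prop}\label{prop:both}
Let $Q={!a.\out b.\tau.q}\pp{!\out b.a.\tau.q}$ and $P=Q\pp(\nu c)(a.\out c\pp\out b.c.q)$. Then $P\sim Q$
and $P\sigma\not\simg Q\sigma$.
\end{prop}
\begin{proof}
The restricted component of $P$ is bisimilar to $K=a.\out b.\tau.q+\out b.a.\tau.q$. This
sum cannot synchronise with $Q$, and $K\xr\mu K'$ implies $Q\xr\mu\equiv Q\pp K'$. Hence
the pairs $(Q\pp R\pp K,\;Q\pp R)$, for arbitrary $R$, together with the identity,
generate an early bisimulation up to $\equiv$. So $P\sim Q\pp K\sim Q$. On the other hand,
$P\sigma$ can act on $q$ after two $\tau$-transitions, whereas $Q\sigma$ needs three.
\end{proof}

\begin{thm}[Congruence of strong bisimilarity]\label{thm:strong}
For any fragment, the following are equivalent:
\begin{enumerate}[\em(1)]
\item $\sim$ is a congruence;
\item $\simg$ is a congruence;
\item the fragment excludes mixed choice, and excludes restriction or replication.
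\end{enumerate}
When they hold, ground, early, late and open bisimilarity coincide.
\end{thm}
\begin{proof}
A fragment that satisfies (3) is included in $\pirep$ or in $\pinu$. We then apply
Theorem~\ref{thm:closure:rep} or Theorem~\ref{thm:closure:nu}, followed by
Lemma~\ref{lem:congr}. Any other fragment contains either the pair $a\pp\out b$ and
$a.\out b+\out b.a$, or the pair of Prop.~\ref{prop:both}. In both cases (1) and (2)
fail.
\end{proof}

The theorem also holds without the $\tau$ prefix: in Prop.~\ref{prop:both}, $\tau.q$ can
be replaced by $(\nu c)(\out c\pp c.q)$.

\section{A New Boundary for Weak Bisimilarity}\label{sec:weak}

We keep $\sigma$ and $C$ as above. Call $(P,Q)$ a \emph{weak counterexample} if $P\approx Q$
and some reduct $M$ of $P\sigma$ is not related by $\wg$ to any reduct of $Q\sigma$. In that
case $C[P]\not\wg C[Q]$. Indeed, $C[P]\Rightarrow\nil\pp M$, while a reduct of $C[Q]$ is either
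a reduct of $\nil\pp Q\sigma$ or $C[Q]$ itself, which, unlike $M$, can act on $f$. So neither
$\approx$ nor $\wg$ is a congruence in a fragment that contains a weak counterexample.

\subsection{Restriction}

Private channels make it possible to count the prefixes that have been fired,
with weights. Let
\[
 W_{m,n}=(\nu u)(\nu v)(\nu k)\big(\,a.(\out u\pp\out k^{\,m})\;\pp\;\out b.(\out v\pp\out k^{\,m})
 \;\pp\;v.a.(\out u\pp\out k^{\,n})\;\pp\;u.\out b.(\out v\pp\out k^{\,n})\;\pp\;k.k.k.k.q\,\big)\enspace.
\]

\begin{prop}\label{prop:weak:nu}
The finite sum-free processes $W_{2,1}$ and $W_{1,3}$ form a weak counterexample.
\end{prop}
\begin{proof}
Call the five prefixes on free channels $a_1,b_1,a_2,b_2,q$, from left to right. Give
weight $m$ to $a_1$ and $b_1$, weight $n$ to $a_2$ and $b_2$, and weight $0$ to $q$. For a set $X$
of these prefixes, say that a prefix $t\notin X$ is \emph{ready at $X$} in the following
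cases: $a_1$ and $b_1$ always; $a_2$ if $X$ contains $b_1$ or $b_2$; $b_2$ if $X$ contains $a_1$ or
$a_2$; and $q$ if $X$ has total weight at least $4$. Consider the transition system in
which $X$ moves to $X\cup\{t\}$, with the labels of $t$, whenever $t$ is ready at $X$.

Relate each derivative of $W_{m,n}$ to the set $X$ of those five prefixes that it
has fired. Its $\tau$-transitions are synchronisations on $u$, $v$ or $k$, and do not
change $X$. Each of its visible transitions fires a prefix that is ready at $X$.
Conversely, once all pending synchronisations are performed, every prefix
that is ready at $X$ is unguarded. This relation is thus a weak bisimulation, and
$W_{m,n}$ is weakly bisimilar to the state $\emptyset$.

Let $(m,n)$ be $(2,1)$ or $(1,3)$. From $\emptyset$ we reach $\{a_1\}$ and $\{b_1\}$. From $\{a_1\}$ we
reach only $\{a_1,b_1\}$ and $\{a_1,b_2\}$, by $\out b$. From $\{b_1\}$ we reach only $\{a_1,b_1\}$ and
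$\{b_1,a_2\}$, by $a$. At each of these three pairs, both remaining prefixes among
$a_1,b_1,a_2,b_2$ are ready, and firing either of them brings the weight to at least
$4$. So such a pair is bisimilar to
\[
 U=a\pp\out b\pp q\quad\text{if its weight is at least }4\enspace,\qquad
 V=a.(\out b\pp q)+\out b.(a\pp q)\quad\text{otherwise.}
\]
For $(2,1)$, the pair $\{a_1,b_1\}$ weighs $4$ and the other two weigh $3$. For $(1,3)$,
it weighs $2$ and the other two weigh $4$. In both cases $\emptyset$ is bisimilar to
$a.(\out b.U+\out b.V)+\out b.(a.U+a.V)$. Hence $W_{2,1}\approx W_{1,3}$.

After applying $\sigma$, the first $\tau$-transition is necessarily the synchronisation
of $a_1$ with $b_1$. In $W_{2,1}\sigma$ it produces weight $4$, so some reduct can perform $q$
and then $a$. In $W_{1,3}\sigma$ it produces weight $2$. A reduct can then expose $q$ only
by synchronising $a_2$ with $b_2$, after which no prefix on $a$ is left. So no reduct
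of $W_{1,3}\sigma$ can weakly perform $q$ and then $a$.
\end{proof}

\subsection{Replication}

The second example compares two concurrent prefixes with a single component
that moves silently between offering one and offering the other. Let
\begin{gather*}
 I=a(x).\out x\enspace,\qquad O=\out bd.c.\out e\enspace,\qquad
 I'=a(x).(\out x\pp O)\enspace,\qquad O'=\out bd.(c.\out e\pp I)\enspace,\\
 B={!\out ac}\pp{!b}\pp{!e.I'}\pp{!e.O'}\enspace.
\end{gather*}

\begin{prop}\label{prop:weak:rep}
The restriction-free sum-free processes $B\pp I\pp O$ and $B\pp\out e$ form a weak
counterexample.
\end{prop}
\begin{proof}
We show that the pairs $(B\pp R\pp I\pp O,\;B\pp R\pp\out e)$, for arbitrary $R$, together
with the identity, generate a weak early bisimulation up to $\equiv$. Using $!\out ac$,
then $!b$, and then the channel $c$, we have, up to $\equiv$,
\[
 B\pp I\pp O\;\xr\tau\;B\pp\out c\pp O\;\xr\tau\;B\pp\out c\pp c.\out e\;\xr\tau\;B\pp\out e\enspace.
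\]
So the left-hand process can reduce to the right-hand one, and then reproduce
any of its transitions.

Consider a transition of the left-hand process. If it involves only $B\pp R$, the
right-hand process does the same, and we stay in the relation because every
derivative of $B\pp R$ has the form $B\pp R'$ up to $\equiv$. Otherwise it fires $I$ or $O$,
possibly in synchronisation with $B\pp R$. It cannot fire both, since $a\neq b$. The
right-hand process then reduces to $B\pp R\pp I'$ or $B\pp R\pp O'$ respectively, and
makes the corresponding transition. The two results are structurally
congruent.

After applying $\sigma$, the components $I$ and $O\sigma$ synchronise and expose an output
on $d$. The reducts of $(B\pp\out e)\sigma$, up to $\equiv$, are the processes $(B\pp X)\sigma$ with $X$
among
\[
 \out e\enspace,\qquad I'\enspace,\qquad O'\enspace,\qquad \out c\pp O\enspace,\qquad
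 c.\out e\pp I\enspace,\qquad \out c\pp c.\out e\enspace.
\]
Indeed, the synchronisation of $!\out ac$ with $(!b)\sigma$ changes nothing. The other
$\tau$-transitions lead from the first item to the second or third, from the second
to the fourth, from the third to the fifth, from the fourth and fifth to the
sixth, and from the sixth to the first. None of these processes offers an output
whose subject is $d$.
\end{proof}

\subsection{Separate Choice}

\begin{prop}\label{prop:weak:sum}
Let $S=\out b+\tau.\out a.\out b.a$. The finite restriction-free processes $P=S\pp a$ and
$Q=a.S+\tau.(\out a.\out b.a\pp a)$, whose sums are separate, form a weak counterexample.
\end{prop}
\begin{proof}
Up to $\equiv$, the two processes have the same transitions, except for $P\xr{\out b}a$.
This one is answered by $Q\xr\tau\out a.\out b.a\pp a\xr\tau\out b.a\xr{\out b}a$. So $P\approx Q$. Now
$P\sigma\xr\tau\equiv\nil$, whereas the reducts of $Q\sigma$ are $Q\sigma$, $\out a.\out a.a\pp a$ and $\out a.a$, up
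to $\equiv$. Each of these has a visible transition.
\end{proof}

\subsection{Congruence}

\begin{thm}[Congruence of weak bisimilarity]\label{thm:weak}
Each of $\approx$ and $\wg$ is a congruence in a fragment if and only if that fragment is
sum-free and has neither restriction nor replication. In that fragment the two
relations coincide.
\end{thm}
\begin{proof}
Every other fragment contains one of the counterexamples of
Props.~\ref{prop:weak:nu}, \ref{prop:weak:rep} and~\ref{prop:weak:sum}. In the
remaining fragment we argue that weak bisimilarity reduces to strong
bisimilarity, as observed for microCCS in~\cite{HP08}.

Let $P^\circ$ be $P$ with every $\tau.R$ replaced by $R$. Then $P\approx P^\circ$: firing a $\tau$ prefix of
$P$ does not change $P^\circ$, the other transitions of $P$ are transitions of $P^\circ$, and $P$
can imitate a transition of $P^\circ$ after firing its unguarded $\tau$ prefixes until none
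is left.

For a process without $\tau$ prefixes, the number of prefixes is the largest number
of visible labels in a sequence of transitions, and this maximum is attained
using only fresh inputs. On such processes, this number is therefore invariant
under $\wg$. A visible transition removes one prefix and a $\tau$-transition removes
two. So a weak answer to a challenge must be a single transition with the same
label, and $\wg$ coincides with $\simg$ on these processes.

Now let $P\wg Q$. Then $P^\circ\wg Q^\circ$, and so $P^\circ\simg Q^\circ$. For any context $D$ of the
fragment, Theorem~\ref{thm:strong} gives
$D[P]\approx D^\circ[P^\circ]\sim D^\circ[Q^\circ]\approx D[Q]$. The empty context shows that $\wg$ and $\approx$
coincide.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined, for each of the twelve fragments, whether strong
bisimilarity and weak bisimilarity are congruences. The main case is the
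restriction-free calculus, where additive norms take the place of the
cancellation law that replication invalidates.

Our characterisation is semantic. It does not provide an axiomatisation or a
rewriting system for bisimilarity with nested replication, such as those given
in~\cite{HP08,HP10} for smaller calculi.

Two questions about weak bisimilarity lie outside our classification, and we
have not settled them. Proposition~\ref{prop:weak:rep} uses name-passing, so it
does not tell whether $\approx$ is closed under substitution in sum-free,
restriction-free CCS with replication. Proposition~\ref{prop:weak:sum} uses $\tau$
summands, so it does not cover finite restriction-free processes with separate
choice and no $\tau$ prefix. The other two weak counterexamples contain no $\tau$
prefix.

\end{document}
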